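# The strength of well-founded and scattered linear extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every well-founded partial order has a well-founded linear extension, and every scattered partial order has a scattered linear extension. Downey, Hirschfeldt, Lempp and Solomon left the logical strength of these two theorems open in 2003. We show that neither implies $\mathsf{ACA}_0$, even when they are combined with each other and with Ramsey's theorem for pairs. The theorem on scattered orders satisfies a dichotomy: it is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$, yet equivalent to $\mathsf{ATR}_0$ over $\mathsf{ACA}_0$. The two theorems are incomparable over $\mathsf{RCA}_0$.

## 1. Introduction

For a linear order type $\tau$, let $\mathsf{EXT}(\tau)$ be the following statement.

> Every countable partial order into which $\tau$ does not embed has a linear extension into which $\tau$ does not embed.

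The classical cases are $\omega^*$, $\zeta$ and $\eta$, the types of the negative integers, the integers and the rationals (see [1, 4]). Orders that omit $\omega^*$ are *well-founded*, and those that omit $\eta$ are *scattered*. We follow Simpson [13] for reverse mathematics.

### Previous results

Downey, Hirschfeldt, Lempp and Solomon [2] proved that $\mathsf{EXT}(\zeta)$ is equivalent to $\mathsf{ATR}_0$ over $\mathsf{RCA}_0$. To my knowledge, the best bounds in the other two cases are these.

- $\mathsf{EXT}(\omega^*)$ is provable in $\mathsf{ACA}_0$ and strictly stronger than $\mathsf{WKL}_0$ [2].
- $\mathsf{EXT}(\eta)$ is not provable in $\mathsf{WKL}_0$ [2]. Montalbán [9] proved it in $\mathsf{ATR}_0$ plus $\Sigma^1_1$-induction. J. Miller showed that it implies $\mathsf{WKL}_0$ over $\mathsf{RCA}_0$, and $\mathsf{ATR}_0$ over $\Sigma^1_1\text{-}\mathsf{AC}_0$ (see [9]).

These results leave two questions. Over $\mathsf{RCA}_0$, is $\mathsf{EXT}(\omega^*)$ equivalent to $\mathsf{ACA}_0$? Is $\mathsf{EXT}(\eta)$ equivalent to $\mathsf{ATR}_0$? We answer both negatively.

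### New results

The principle $\mathsf{HYP}$ says that for every set $X$ there is a function not dominated by any $X$-computable function. It follows from the ascending descending sequence principle $\mathsf{ADS}$ [6, 7].

**Theorem A.**

1. *$\mathsf{WKL}_0+\neg\mathsf{HYP}$ proves $\mathsf{EXT}(\eta)$. The theory $\mathsf{RCA}_0+\mathsf{EXT}(\eta)$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$, and it has an $\omega$-model in which $\mathsf{HYP}$, $\mathsf{ADS}$ and $\mathsf{ACA}_0$ fail.*
2. *Over $\mathsf{ACA}_0$, $\mathsf{EXT}(\eta)$ is equivalent to $\mathsf{ATR}_0$.*

Part 2 removes $\Sigma^1_1$-induction from Montalbán's bound and $\Sigma^1_1$-choice from Miller's.

A $\Pi^1_2$ sentence, viewed as a problem, *admits cone avoidance* if, whenever $C\not\le_T X$, each $X$-computable instance has a solution $Y$ with $C\not\le_T X\oplus Y$. Examples are weak Kőnig's lemma [8] and Ramsey's theorem for pairs, $\mathsf{RT}^2_2$ [11].

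**Theorem B.** *Let $\Gamma$ be a set of $\Pi^1_2$ sentences that admit cone avoidance. Then*
$$\mathsf{WKL}_0+\Gamma+\mathsf{EXT}(\omega^*)+\mathsf{EXT}(\eta)$$
*has a countable $\omega$-model that does not contain $\emptyset'$. In particular, $\mathsf{EXT}(\omega^*)$ lies strictly between $\mathsf{WKL}_0$ and $\mathsf{ACA}_0$.*

**Theorem C.** *Over $\mathsf{RCA}_0$, $\mathsf{EXT}(\omega^*)$ implies $\mathsf{HYP}$. Neither of $\mathsf{EXT}(\omega^*)$ and $\mathsf{EXT}(\eta)$ implies the other.*

### Method

The starting point is an idea of Freund and Uftring [5]. They show that a variant of the uniform Kruskal theorem is weak over $\mathsf{RCA}_0$, although it gives $\Pi^1_1$-comprehension over a slightly stronger base. They use the false axiom $\neg\mathsf{ADS}$ to prove instances of the theorem, and then pass to a model of that axiom. Related dichotomies appear in Shore [12].

Theorem A(1) follows this plan with the stronger false axiom $\neg\mathsf{HYP}$, which lets natural numbers replace ordinal ranks. Theorem B uses the failure of $\mathsf{ACA}_0$ in the same way. As in [5, Lemma 3.2], one tool is a linear order whose descending sequences are missing from the model.

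## 2. A game

Unless we construct a particular order, we assume that partial orders $(P,\prec)$ have domain $\mathbb N$, since the finite case is trivial. Put
$$U_0(x)=\{y:y\prec x\},\qquad U_1(x)=\{y:x\prec y\}.$$

A *splitting system of height $n\le\omega$* is a map $a:2^{<n}\to P$ such that $a(\tau)\in U_d(a(\sigma))$ whenever $\sigma^\frown d\subseteq\tau$. The left-to-right order on $2^{<\omega}$ has type $\eta$. So, provably in $\mathsf{RCA}_0$, $P$ is scattered if and only if it has no splitting system of height $\omega$.

We use a variant of the perfect set game, in which one player names a point and the other chooses a side of it.

- A *move* is a pair $(x,d)\in P\times 2$.
- A *position* is a finite sequence $\pi=((x_l,d_l))_{l<n}$ of moves with $x_m\in U_{d_l}(x_l)$ for $l<m<n$. Its *interval* is $I(\pi)=\bigcap_{l<n}U_{d_l}(x_l)$, with $I(\emptyset)=P$.
- A *play* is an infinite sequence $p=((x_n,d_n))_n$ whose initial segments are positions. No point occurs twice in a play.
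- A *strategy* is a function $c(\pi,x)\in\{0,1\}$. A play or position $p$ *follows* $c$ if $d_n=c(p{\restriction}n,x_n)$ throughout. The strategy is *winning* if no play follows it.

For a splitting system $a$ of finite height $n$ and $\sigma\in2^n$, we have the position
$$\pi^a_\sigma=\big((a(\sigma{\restriction}l),\sigma(l))\big)_{l<n}.$$
To extend $a$ by one level is to choose a point of $I(\pi^a_\sigma)$ for each $\sigma\in 2^n$.

**Lemma 2.1** ($\mathsf{RCA}_0$). *If $P$ has a winning strategy, then it has a scattered linear extension.*

*Proof.* Let $c$ be winning. At stage $s$ we have a finite list whose entries are the points $0,\dots,s-1$ and some *cells*. The cells are possibly empty sets that partition $\{s,s+1,\dots\}$. Each is given as a Boolean combination of sets $U_d(x)$ and $\{x\}$. We maintain two invariants.

- If $y\prec z$, then the entry containing $y$ is not to the right of the entry containing $z$.
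- Each cell $C$ has a *label* $\pi$, which is a position following $c$ with $C\subseteq I(\pi)$.

Start with the single cell $P$, labelled $\emptyset$. At stage $s$, let $S$ be the cell containing $s$, let $\lambda_s$ be its label, and let $d=c(\lambda_s,s)$. Form the cells
$$D_s=S\cap U_d(s),\qquad R=S\setminus(D_s\cup\{s\}),$$
with labels $\lambda_s{}^\frown(s,d)$ and $\lambda_s$ respectively. Replace $S$ by $D_s,s,R$ if $d=0$, and by $R,s,D_s$ if $d=1$.

The invariants persist, since $D_s$ and $D_s\cup\{s\}$ are downward closed in $S$ when $d=0$, and upward closed when $d=1$. The lists determine a linear extension $L$ of $P$ in which every cell is convex.

Suppose that $h:\mathbb Q\to L$ is an embedding. Call a cell *rich* if it contains two values of $h$.

*Claim.* A rich cell $C$ with label $\pi$ contains a point $x$ such that $\lambda_x=\pi$ and $D_x$ is rich.

By convexity there are rationals $q_0<q_1<q_2$ with $h([q_0,q_2])\subseteq C$. By stage $h(q_1)+1$, the cell $C$ has been divided into:

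- a finite set $F$ of points $x$ with $\lambda_x=\pi$;
- the sets $D_x$ for $x\in F$, which may have been divided further;
- one current cell $R$ with label $\pi$.

The cell $R$ is convex and omits $h(q_1)$. So it is disjoint from $h([q_0,q_1])$ or from $h([q_1,q_2])$. Take $2|F|+1$ points of such an image. At least $|F|+1$ of them lie in $\bigcup_{x\in F}D_x$, so two lie in the same $D_x$. This proves the claim.

Richness is $\Sigma^0_1$. Starting from the cell $P$, we can therefore search repeatedly for a point $x$ as in the claim and continue with $D_x$. By $\Sigma^0_1$-induction every search succeeds. The labels form a play that follows $c$, a contradiction. ∎

## 3. Proof of Theorem A(1)

Work in $\mathsf{WKL}_0+\neg\mathsf{HYP}$, and let $P$ be scattered. Fix $X$ such that every function is dominated by an $X$-computable function. Let $(\varphi_i)$ list the partial $X$-computable functions. Use a bijective pairing $\langle i,k\rangle$ that is strictly increasing in $k$.

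For a position $\pi$, define $\rho_{i,k}(\pi)$ by the following search. For $n=1,2,\dots$, compute $\varphi_i(\langle i,k+j\rangle)$ for all $j<n$. Then test whether $I(\pi)$ contains a splitting system $a$ of height $n$ with
$$a(\sigma)\le\varphi_i(\langle i,k+|\sigma|\rangle)\quad\text{for all }\sigma\in2^{<n}.$$
Output the first $n$ for which there is none. The function $\rho$ is partial computable in $X\oplus P$.

Suppose that $\varphi_i$ is total. Then $\rho_{i,k}(\pi)$ is always defined. Otherwise bounded Kőnig's lemma [13, IV.1.4] would give a splitting system of height $\omega$. Moreover:

**(a)** If $I(\pi')\subseteq I(\pi)$, then $\rho_{i,k}(\pi')\le\rho_{i,k}(\pi)$.

**(b)** If $x\in I(\pi)$ and $x\le\varphi_i(\langle i,k\rangle)$, then $\rho_{i,k}(\pi)>\min_{d<2}\rho_{i,k+1}(\pi^\frown(x,d))$.

Property (a) is immediate. For (b), let $m$ be the minimum. Both sides of $x$ contain suitably bounded systems of height $m-1$. Joining them with root $x$ gives a suitably bounded system of height $m$.

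By $\Sigma^0_1$-separation [13, IV.4.4], there is a strategy $c$ with the following property. If $|\pi|=\langle i,k\rangle$ and $x\in I(\pi)$, and the two values $\rho_{i,k+1}(\pi^\frown(x,d))$ are defined and different, then $c(\pi,x)$ is the $d$ that gives the smaller value.

Suppose that a play $p=((x_n,d_n))_n$ follows $c$. By the choice of $X$, there is a total $\varphi_i$ with $x_n\le\varphi_i(n)$ for all $n$. Put $r_k=\rho_{i,k}(p{\restriction}\langle i,k\rangle)$. By (b), the choice of $c$, and (a),
$$r_k>\rho_{i,k+1}\big(p{\restriction}(\langle i,k\rangle+1)\big)\ge r_{k+1}.$$
This gives an infinite descending sequence of natural numbers. So $c$ is winning, and Lemma 2.1 yields $\mathsf{EXT}(\eta)$.

It remains to recall the standard construction of models of $\mathsf{WKL}_0+\neg\mathsf{HYP}$. Take a countable model of $\mathsf{RCA}_0$ and a set $X$ in it. Pass to the submodel of sets that are $\Delta^0_1$ in $X$. Harrington's forcing with infinite binary trees [13, §IX.2] adds a path $G$ through a given infinite binary tree. It preserves $\mathsf{RCA}_0$ and the first-order part.

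Every new function is dominated by an old one. To see this, let $T$ be a condition and $\Phi$ a functional with an old set as parameter. There are two cases.

- For some $n$, the subtree $\{\sigma\in T:\Phi^\sigma(n)\text{ does not halt within }|\sigma|\text{ steps}\}$ is infinite. This subtree forces $\Phi^G$ to be partial.
- For each $n$ there is a level of $T$ at which all these computations halt. Taking the largest value at the first such level gives an old function that bounds $\Phi^G$.

Iterating the forcing gives a model of $\mathsf{WKL}_0+\neg\mathsf{HYP}$ that contains $X$ and has the original first-order part. If $X$ was a counterexample to a $\Pi^1_1$ sentence, it remains one. This proves conservativity. Starting from the computable sets gives the required $\omega$-model. ∎

## 4. Proof of Theorem A(2)

**Proposition 4.1.** *$\mathsf{ATR}_0$ proves $\mathsf{EXT}(\eta)$.*

*Proof.* Let $P$ be scattered. Code each finite splitting system as the sequence of its levels. These systems form a tree with no path, so its Kleene–Brouwer order is a well-order [13, V.1.3]. Add a top element $\infty$, and call the result $\Lambda$. Proper extensions of a system $a$ lie below $a$ in $\Lambda$.

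By arithmetical transfinite recursion on $\beta\in\Lambda$, call a position $\pi$ *$\beta$-large* if for every $\gamma<_\Lambda\beta$ there is $x\in I(\pi)$ such that both $\pi^\frown(x,0)$ and $\pi^\frown(x,1)$ are $\gamma$-large.

We show that $\emptyset$ is not $\infty$-large. Call a finite system $a$ *good* if, for some $\beta>_\Lambda a$, all the positions $\pi^a_\sigma$ are $\beta$-large. If $a$ is good, then taking $\gamma=a$ gives a one-level extension $a'$ for which all $\pi^{a'}_\tau$ are $a$-large. So $a'$ is good. If $\emptyset$ were $\infty$-large, the empty system would be good, and we would get a path through the tree.

Let $\rho(\pi)$ be the least $\beta$ such that $\pi$ is not $\beta$-large, if there is one. Then $\rho(\emptyset)$ is defined. If $\rho(\pi)$ is defined and $x\in I(\pi)$, then by the definition of largeness there is $d$ such that $\rho(\pi^\frown(x,d))$ is defined and smaller than $\rho(\pi)$. A strategy that chooses such a $d$ is winning. Apply Lemma 2.1. ∎

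For the reversal, we first derive a weak form of $\Sigma^1_1$-separation.

**Lemma 4.2** ($\mathsf{ACA}_0+\mathsf{EXT}(\eta)$). *Let $(T^i_n)_{n\in\mathbb N,\,i<2}$ be subtrees of $\mathbb N^{<\mathbb N}$ such that $T^0_n$ and $T^1_n$ never both have a path. Then there is a sequence of functions $g_\nu:\mathbb N\to2$ with the following property. If $E\subseteq\mathbb N$ and $A:E\to2$, and there is a sequence $(f_n)_{n\in E}$ with $f_n\in[T_n^{A(n)}]$, then some $g_\nu$ extends $A$.*

*Proof.* We use *terminal letters* $(n,j,0,\emptyset)$ and *nonterminal letters* $(n,j,\pm1,w)$, where $n\in\mathbb N$, $j<2$, and $w$ is a tuple of strings. Order the letters by
$$(n,j,\varepsilon,w)<(n',j',\varepsilon',w')\iff(n,j)=(n',j')\text{ and }\varepsilon<\varepsilon'.$$
The letter $(n,j,-1,w)$ *cites* the pair $(n,j)$. The letter $(n,j,+1,w)$ cites $(n,1-j)$.

Consider a word $\ell_0\dots\ell_{k-1}$ of nonterminal letters, where $\ell_m$ cites $(n_m,i_m)$. Call it a *node* if the last component of each $\ell_m$ is a tuple $(w^0_m,\dots,w^m_m)$ such that

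- $w^l_m$ is a string of length $m$ in $T^{i_l}_{n_l}$, and
- $w^l_m\subseteq w^l_{m+1}$ when $m+1<k$.

Thus an infinite word whose initial segments are all nodes yields a path through $T_n^i$ for every pair $(n,i)$ that it cites.

Let $P$ consist of the words $b^j_{\nu,n}=\nu^\frown(n,j,0,\emptyset)$, where $\nu$ is a node. None of these words is an initial segment of another. Order them lexicographically, by comparing their first differing letters.

*The order $P$ is scattered.* Suppose that $h:\mathbb Q\to P$ is an embedding. For a nonempty open interval $J$, let $\nu(J)$ be the longest common initial segment of the words $h(q)$ with $q\in J$. It is a node.

The letter that follows $\nu(J)$ in $h(q)$ is a nondecreasing, nonconstant function of $q\in J$. These letters therefore share their components $n$ and $j$, and they are determined by $\varepsilon$. The value $\varepsilon=0$ occurs for at most one $q$, and $J$ has no endpoints. So $\varepsilon=-1$ on some open subinterval $J^-$, and $\varepsilon=+1$ on some open subinterval $J^+$.

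The nodes $\nu(J^-)$ and $\nu(J^+)$ properly extend $\nu(J)$, and they cite $(n,j)$ and $(n,1-j)$ respectively. Repeating this arithmetical step inside $J^-$, and separately inside $J^+$, gives two infinite words. They yield paths through both $T_n^0$ and $T_n^1$, a contradiction.

*The functions $g_\nu$.* Let $L$ be a scattered linear extension of $P$. Let $g_\nu(n)$ be the $j$ with $b^{1-j}_{\nu,n}<_Lb^j_{\nu,n}$.

Let $E$, $A$ and $(f_n)$ be as in the statement, and suppose that no $g_\nu$ extends $A$. Call a node *correct* if it cites only pairs $(n,A(n))$ with $n\in E$, and always has $w^l_m=f_{n_l}{\restriction}m$. The empty node is correct.

Given a correct $\nu$, take the least $n\in E$ with $g_\nu(n)\ne A(n)$, and put $i=A(n)$. Then $b^i_{\nu,n}<_Lb^{1-i}_{\nu,n}$. There is a unique $w$ for which
$$\nu^0=\nu^\frown(n,i,-1,w)\quad\text{and}\quad\nu^1=\nu^\frown(n,1-i,+1,w)$$
are correct nodes. For all $y,z\in P$ with $y\supseteq\nu^0$ and $z\supseteq\nu^1$, we have
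$$y\prec b^i_{\nu,n}<_Lb^{1-i}_{\nu,n}\prec z.$$
Take $b^i_{\nu,n}$ as a root, and recurse on $\nu^0$ to its left and on $\nu^1$ to its right. This gives a splitting system of height $\omega$ in $L$, a contradiction. ∎

**Proposition 4.3.** *$\mathsf{ACA}_0+\mathsf{EXT}(\eta)$ proves $\mathsf{ATR}_0$.*

*Proof.* Fix a well-order $\Lambda$ and an arithmetical formula $\theta$. Let $H(\beta,Y)$ be the arithmetical statement that $Y\subseteq\mathbb N\times\{\gamma:\gamma\le_\Lambda\beta\}$ is the result of iterating $\theta$ along $\Lambda$, up to and including $\beta$. The system $\mathsf{ACA}_0$ proves arithmetical transfinite induction, and hence the uniqueness of such a $Y$ [13, §V.2].

For $n=(m,\beta)$ and $i<2$, Skolemize the formula $H(\beta,Y)\wedge Y(n)=i$. This gives a tree $T^i_n$ whose paths code a solution $Y$ together with Skolem functions. Each solution $Y$ has a *canonical path*, given by least witnesses. This path is arithmetical in $Y$ and the parameters, uniformly in $n$ and $i$. For $n$ not of this form, let the trees be empty.

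By uniqueness, Lemma 4.2 applies. Put
$$Y_{\nu,\beta}=\{(m,\gamma):\gamma\le_\Lambda\beta\text{ and }g_\nu((m,\gamma))=1\}.$$
We prove the arithmetical statement $\exists\nu\,H(\beta,Y_{\nu,\beta})$ by transfinite induction on $\beta$.

Assume it below $\beta$. The union of the sets $Y_{\nu,\gamma}$ with $\gamma<_\Lambda\beta$ and $H(\gamma,Y_{\nu,\gamma})$ exists by arithmetical comprehension. By uniqueness it is the hierarchy below $\beta$. One more application of $\theta$ gives a set $Y$ with $H(\beta,Y)$.

For $n=(m,\gamma)$ with $\gamma\le_\Lambda\beta$, let $f_n\in[T^{Y(n)}_n]$ be the canonical path for the restriction of $Y$ to levels up to $\gamma$. The sequence $(f_n)$ exists by arithmetical comprehension. By Lemma 4.2, $Y=Y_{\nu,\beta}$ for some $\nu$. This completes the induction.

The union of all $Y_{\nu,\beta}$ with $H(\beta,Y_{\nu,\beta})$ is the required hierarchy along $\Lambda$. ∎

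## 5. The model for Theorem B

Write $K=\emptyset'$, and let $W_e^Z$ be the $e$-th $Z$-c.e. set. Call $Z$ *safe* if $K\not\le_TZ$. Equivalently, $W^Z_e\ne\overline K$ for all $e$. When part of an oracle is a finite approximation, we count only computations whose queries it answers.

The next proof quantifies over all candidates for a set that is not available as an oracle, as in [3, 11].

**Lemma 5.1.** *Let $X$ be safe, let $T_0\subseteq2^{<\omega}$ be an $X$-computable tree without dead ends, and let $A\in[T_0]$ be arbitrary. Then there is a tree $T\subseteq T_0$ without dead ends such that*

- *$X\oplus T$ is safe,*
- *$A\in[T]$, and*
- *for each $n$, all but finitely many paths of $T$ extend $A{\restriction}n$.*

*Proof.* A condition is a pair $(F,n)$, where $F\subseteq[T_0]$ is finite, $X_F=X\oplus\bigoplus F$ is safe, and some member of $F$ extends $A{\restriction}n$. A condition $(F',n')$ extends $(F,n)$ if $F'\supseteq F$, $n'\ge n$, and all members of $F'\setminus F$ extend $A{\restriction}n$.

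We build a sequence of conditions, starting with $n=0$ and the leftmost path of $T_0$. The tree $T$ consists of all initial segments of members of the sets $F$. We can always increase $n$, by adding the leftmost path of $T_0$ through $A{\restriction}(n+1)$. Doing so infinitely often secures the last two properties.

It remains to extend a given $(F,n)$ so as to ensure $W_e^{X\oplus T}\ne\overline K$. An *approximation of height $m\ge n$* is a finite tree $t$ generated by the strings $G{\restriction}m$ for $G\in F$, together with some strings of length $m$ in $T_0$ that extend $A{\restriction}n$. Every truncation of the final tree $T$ at a height $m\ge n$ will be an approximation.

Let $\mathcal C_k$ be the set of $B\in[T_0]$ extending $A{\restriction}n$ such that
$$k\notin W_e^{X\oplus t}\quad\text{whenever $t$ is an approximation of some height $m$ with }B{\restriction}m\in t.$$
These classes are uniformly $\Pi^0_1(X_F)$. By compactness, $V=\{k:\mathcal C_k=\emptyset\}$ is c.e. in $X_F$. So $V\ne\overline K$, and one of two cases holds.

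*Case 1: some $k$ lies in $V\cap K$.* Since $A\notin\mathcal C_k$, there is an approximation $t$ of some height $m$ with $A{\restriction}m\in t$ and $k\in W_e^{X\oplus t}$. Add to $F$ the leftmost paths through the additional generators of $t$, and replace $n$ by $m$. The truncation of $T$ at height $m$ will be $t$, so $k\in W_e^{X\oplus T}$.

*Case 2: some $k$ lies outside $V\cup K$.* By cone avoidance for $\Pi^0_1$ classes [8], there is $B\in\mathcal C_k$ with $X_F\oplus B$ safe. Add $B$ to $F$. Then $B\in[T]$, so $k\notin W_e^{X\oplus T}$. ∎

In proving Theorem B we may assume the continuum hypothesis. It can be forced without adding reals, and the hypothesis and conclusion of the theorem quantify only over reals.

**Lemma 5.2** (CH). *There is a Turing ideal $\mathcal M$ with the following properties.*

- **(M1)** *$K\notin\mathcal M$, and $\mathcal M\models\mathsf{WKL}_0+\Gamma$.*
- **(M2)** *Every countable subset of $\mathcal M$ has a Turing upper bound in $\mathcal M$.*
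- **(M3)** *For every binary tree $T_0\in\mathcal M$ without dead ends and every $A\in[T_0]$, whether or not $A\in\mathcal M$, there is a tree $T\in\mathcal M$ as in Lemma 5.1.*
- **(M4)** *Let $P\in\mathcal M$ be a partial order and $\tau\in\{\omega^*,\eta\}$. If $\mathcal M$ contains no embedding of $\tau$ into $P$, then there is $X\in\mathcal M$ with $P\le_TX$ such that $K\le_TX\oplus h$ for every such embedding $h$.*
- **(M5)** *For every $A\in2^\omega$ there is a countable set $\mathcal G_A\subseteq\mathcal M$ that meets every closed subset of $2^\omega$ that is coded in $\mathcal M$ and contains $A$.*

*Proof.* We build a Turing-increasing sequence $(X_\alpha)_{\alpha<\omega_1}$ of safe sets, and let $\mathcal M$ be the ideal it generates. This gives (M2).

At a limit stage, take an exact pair for the countable ideal built so far, by Spector's theorem. Since $K$ is not in that ideal, one member of the pair is a safe upper bound.

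At successor stages we perform the following $\aleph_1$ many tasks, each unboundedly often. A task is skipped if its instance, its tree $T_0$ or its order $P$ is not yet $X_\alpha$-computable.

- For an instance of weak Kőnig's lemma or of a member of $\Gamma$, join a solution that preserves safety.
- For a pair $(T_0,A)$, join a tree given by Lemma 5.1.
- For a pair $(P,\tau)$, join an embedding that preserves safety, if there is one.

This gives (M1), (M3) and (M4).

For (M5), apply (M3) with $T_0=2^{<\omega}$, and put $\mathcal G_A=[T]\cap\mathcal M$. This set is countable. Every path of $T$ other than $A$ is isolated, and hence lies in $\mathcal M$. If a closed set coded in $\mathcal M$ meets $[T]$ only in $A$, then $A$ is the unique path of a binary tree in $\mathcal M$. In that case $A\in\mathcal G_A$. ∎

We show in the next two sections that $\mathcal M$ satisfies $\mathsf{EXT}(\omega^*)$ and $\mathsf{EXT}(\eta)$. A countable elementary submodel then witnesses Theorem B.

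## 6. Well-founded extensions in $\mathcal M$

**Lemma 6.1.** *Let $Q\in\mathcal M$ be a partial order. Let $J\subseteq Q$ be downward closed and c.e. in a member of $\mathcal M$. Then there is a linear preorder $\trianglelefteq$ on $Q$, belonging to $\mathcal M$, such that:*

1. *$u\preceq v$ implies $u\trianglelefteq v$;*
2. *each equivalence class is contained in $J$ or disjoint from $J$;*
3. *$\mathcal M$ contains no strictly descending sequence for $\trianglelefteq$.*

*Proof.* If $J\in\mathcal M$, use the two classes $J$ and $Q\setminus J$, in that order. So assume $J\notin\mathcal M$.

Let $J^s$ be the downward closure of the finite set enumerated into $J$ by stage $s$. These sets form a chain, so any finitely many of them are initial segments of a common linear extension. By weak Kőnig's lemma, $Q$ has a linear extension $Y\in\mathcal M$ in which every $J^s$ is an initial segment. Then $J$ is one too.

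The initial segments of $Y$ are the paths of a $Y$-computable binary tree $T_0$ without dead ends. Apply (M3) to $T_0$ and $J$ to obtain $T$. Define
$$u\trianglelefteq v\iff\text{every path of $T$ that contains $v$ also contains $u$}.$$
This relation is computable from $T$, since $T$ has no dead ends. It is a preorder that contains $\le_Y$, so it is linear and satisfies (1). It satisfies (2) because $J\in[T]$.

Suppose that $(v_n)\in\mathcal M$ is strictly descending. Choose $B_n\in[T]$ with $v_{n+1}\in B_n$ and $v_n\notin B_n$. Then $B_0\supsetneq B_1\supsetneq\cdots$. Any sequence of distinct paths of $T$ converges to $J$. Hence
$$J=\bigcap_nB_n=\{u:u<_Yv_n\text{ for all }n\}.$$
So $J$ is both c.e. and co-c.e. in a member of $\mathcal M$, contrary to $J\notin\mathcal M$. ∎

**Proposition 6.2.** $\mathcal M\models\mathsf{EXT}(\omega^*)$.

*Proof.* Let $P\in\mathcal M$ have no descending sequence in $\mathcal M$, and take $X$ from (M4). In this proof, $\sigma$ and $\tau$ range over finite descending sequences in $P$. Write ${\downarrow}\sigma$ for the set of points strictly below all entries of $\sigma$.

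Enumerate all pairs $(\sigma,e)$. For the $k$-th pair, put
$$J_k=\bigcup\{{\downarrow}\tau:\tau\supseteq\sigma\text{ and }W_e^{X\oplus\tau}\cap K\ne\emptyset\}.$$
These sets are downward closed and uniformly $X$-c.e. Apply Lemma 6.1 to the disjoint sum of $\omega$ copies of $P$, with $J_k$ in the $k$-th copy. We obtain a sequence $(\trianglelefteq_k)_k\in\mathcal M$ such that $\trianglelefteq_k$ satisfies (1)–(3) for $P$ and $J_k$.

*The linear extension.* We define linear preorders $\le_k$ that contain $\preceq$. Let $\le_0$ have a single class. Given $\le_k$, let $y_k(x)$ be the numerically least $y\succeq x$ that is equivalent to $x$ under both $\le_k$ and $\trianglelefteq_k$. Let $\le_{k+1}$ compare points lexicographically by four keys:

1. the preorder $\le_k$;
2. the preorder $\trianglelefteq_k$;
3. the number $y_k(x)$;
4. the bit that is $1$ exactly when $x=y_k(x)$.

The last two keys are in the spirit of the Kierstead–Rosenstein linearization [10].

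Suppose that $x\prec z$ tie on the first two keys. Then $y_k(x)\le y_k(z)$, and in case of equality the last key of $x$ is $0$. So $\le_{k+1}$ contains $\preceq$.

Consider a $\le_{k+1}$-class with more than one element. Its members $x$ share a value $y=y_k(x)$, which lies in the enclosing $\le_k$-class. They satisfy $x\prec y$, and $x>y$ as numbers. By induction, a $\le_k$-class with more than one element contains only numbers $\ge k$.

Thus $\le_k$ separates distinct points $x,z$ once $k>\min(x,z)$. The limit of the preorders is therefore a linear extension $L\in\mathcal M$ of $P$.

*Well-foundedness.* Suppose that $f\in\mathcal M$ is descending in $L$. By induction on $k$, almost all values of $f$ lie in a single $\le_k$-class $S_k$. Indeed, once the first key is constant along $f$, the second is nonincreasing. It becomes constant by Lemma 6.1(3). The third and fourth keys then become constant as well.

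The sets $S_0\supseteq S_1\supseteq\cdots$ are infinite, and each belongs to $\mathcal M$. For each $l$ there is a point $z_l\in S_l$ with $S_{l+1}\subseteq U_0(z_l)$, namely the common value of $y_l$ on $S_{l+1}$.

Call $\sigma$ *admissible* if $S_l\subseteq{\downarrow}\sigma$ for some $l$. Working outside $\mathcal M$, we build admissible sequences $\emptyset=\sigma_0\subsetneq\sigma_1\subsetneq\cdots$. Their union $h$ will satisfy $W_e^{X\oplus h}\ne\overline K$ for all $e$.

Given $\sigma_e$, let $k$ be the index of $(\sigma_e,e)$. Choose $l>k$ with $S_l\subseteq{\downarrow}\sigma_e$. The set $S_l$ lies within one $\trianglelefteq_k$-class, so there are two cases.

*Case 1: $S_l\subseteq J_k$.* Choose $\tau\supseteq\sigma_e$ with $z_l\in{\downarrow}\tau$ and $W_e^{X\oplus\tau}\cap K\ne\emptyset$. Put $\sigma_{e+1}=\tau^\frown z_l$. Then $W_e^{X\oplus h}$ meets $K$.

*Case 2: $S_l\cap J_k=\emptyset$.* Put $\sigma_{e+1}=\sigma_e{}^\frown z_l$. The set
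$$V=\bigcup\{W_e^{X\oplus\tau}:\tau\supseteq\sigma_e\text{ and }{\downarrow}\tau\cap S_l\ne\emptyset\}$$
is disjoint from $K$. It is c.e. in the safe set $X\oplus S_l$, so $V\subsetneq\overline K$. Every admissible $\tau\supseteq\sigma_e$ contributes to this union. Hence $W_e^{X\oplus h}\subseteq V$.

In both cases $S_{l+1}\subseteq{\downarrow}\sigma_{e+1}$, so the construction continues. We obtain a descending sequence $h$ in $P$ with $X\oplus h$ safe. This contradicts the choice of $X$. ∎

## 7. Scattered extensions in $\mathcal M$

**Proposition 7.1.** $\mathcal M\models\mathsf{EXT}(\eta)$.

*Proof.* Let $P\in\mathcal M$ be scattered in $\mathcal M$, and take $X$ from (M4). Let $\mathcal P$ be the set of plays on $P$ that belong to $\mathcal M$. For arbitrary $A\in2^\omega$, put
$$N(A)=\{((x_n,d_n))_n\in\mathcal P:d_n=A(x_n)\text{ for all }n\}.$$
Call a subset of $\mathcal P$ *null* if countably many sets $N(A)$ cover it, and *positive* otherwise. Countable unions of null sets are null.

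**Step 1. If $\mathcal P$ is null, then $P$ has a winning strategy in $\mathcal M$.**

For $p\in\mathcal P$, the set $\{B:p\in N(B)\}$ is closed and coded in $\mathcal M$. By (M5), $N(A)\subseteq\bigcup_{B\in\mathcal G_A}N(B)$. So $\mathcal P$ is covered by countably many sets $N(B)$ with $B\in\mathcal M$. By (M2), a single $Z\in\mathcal M$ computes each of these $B$.

By $\Sigma^0_1$-separation there is a sequence $(B_n)\in\mathcal M$ of total binary functions such that $B_n$ extends the $n$-th partial $Z$-computable binary function. Put $c(\pi,x)=1-B_{|\pi|}(x)$. A play that follows $c$ lies in no $N(B_n)$, and hence is not in $\mathcal M$.

By Lemma 2.1 it now suffices to show that $\mathcal P$ is null. Assume that it is positive.

**Step 2. Splitting a positive set.** *Let $\mathcal X$ be positive, and suppose that each play in $\mathcal X$ contains all moves of the position $\pi$. Then there is $x\in I(\pi)$ such that, for both $d<2$, the plays in $\mathcal X$ that contain $(x,d)$ form a positive set.*

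There are only countably many positions. So we may shrink $\mathcal X$ to a positive set of plays that all begin with one position $\pi'$ containing the moves of $\pi$.

Suppose that no $x\in P$ makes both sets positive. Choose $A(x)$ so that the plays in $\mathcal X$ containing $(x,1-A(x))$ form a null set. These null sets and $N(A)$ cover $\mathcal X$, a contradiction.

So some $x$ makes both sets positive. It cannot occur in $\pi'$, since no point occurs twice in a play. Hence $x\in I(\pi')\subseteq I(\pi)$.

**Step 3. Building a safe splitting system.**

A *condition* consists of a splitting system $a$ of finite height $n$ and positive sets $(\mathcal X_\sigma)_{\sigma\in2^n}$, where each play in $\mathcal X_\sigma$ contains all moves of $\pi^a_\sigma$. A condition $(a',(\mathcal X'_\tau))$ extends it if $a'\supseteq a$ and $\mathcal X'_\tau\subseteq\mathcal X_{\tau\restriction n}$ for all $\tau$.

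The empty system together with $\mathcal P$ is a condition. By Step 2 the height can always be increased. We show how to extend a given condition so that the final system $a_\infty$ satisfies $W_e^{X\oplus a_\infty}\ne\overline K$.

Let $B_\sigma$ be the set of positions $\pi$ such that the plays in $\mathcal X_\sigma$ beginning with $\pi$ form a positive set. Write $\mathbf B=(B_\sigma)_{\sigma\in 2^n}$. After discarding a null set from $\mathcal X_\sigma$, we may assume that all initial segments of its plays lie in $B_\sigma$.

Regard tuples $\mathbf H=(H_\sigma)_{\sigma\in2^n}$ of sets of positions as points of Cantor space. Call a splitting system $a'\supseteq a$ of finite height $n'$ *$\mathbf H$-valid* if, for each $\tau\in2^{n'}$, some position in $H_{\tau\restriction n}$ contains all moves of $\pi^{a'}_\tau$. Put
$$\mathcal C=\{\mathbf H:W_e^{X\oplus a'}\cap K=\emptyset\text{ for every $\mathbf H$-valid }a'\}.$$
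Since $K$ is c.e., this is a $\Pi^0_1(X)$ class.

*Case 1: $\mathbf B\notin\mathcal C$.* Take a $\mathbf B$-valid $a'$ such that $W_e^{X\oplus a'}$ meets $K$. For each $\tau$, choose a position in $B_{\tau\restriction n}$ that witnesses validity. Let $\mathcal X'_\tau$ consist of the plays in $\mathcal X_{\tau\restriction n}$ that begin with this position. This is the required extension.

*Case 2: $\mathbf B\in\mathcal C$.* Let $\mathcal X^{\mathbf H}_\sigma$ be the set of plays in $\mathcal X_\sigma$ whose initial segments all lie in $H_\sigma$. We claim that, for some $\mathbf H\in\mathcal G_{\mathbf B}\cap\mathcal C$, all the sets $\mathcal X_\sigma^{\mathbf H}$ are positive.

For each $\sigma$, choose $p_\sigma\in\mathcal X_\sigma$ outside all those sets $\mathcal X^{\mathbf H}_\sigma$, with $\mathbf H\in\mathcal G_{\mathbf B}$, that are null. This is possible because $\mathcal G_{\mathbf B}$ is countable. The set
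$$\{\mathbf H\in\mathcal C:p_\sigma{\restriction}m\in H_\sigma\text{ for all }\sigma\text{ and }m\}$$
is closed and contains $\mathbf B$. It is coded in $\mathcal M$, since $X$ and the finitely many $p_\sigma$ lie in $\mathcal M$. By (M5) it contains some $\mathbf H\in\mathcal G_{\mathbf B}$. Each $\mathcal X_\sigma^{\mathbf H}$ then contains $p_\sigma$, and so is positive. This proves the claim.

Replace each $\mathcal X_\sigma$ by $\mathcal X_\sigma^{\mathbf H}$. The system of any later condition is $\mathbf H$-valid, as witnessed by long enough initial segments of its plays. Therefore
$$W_e^{X\oplus a_\infty}\subseteq V:=\bigcup\{W_e^{X\oplus a'}:a'\text{ is $\mathbf H$-valid}\}.$$
The set $V$ is disjoint from $K$ and c.e. in the safe set $X\oplus\mathbf H$. So $V\subsetneq\overline K$, as required.

Treating every $e$ in turn gives a splitting system $a_\infty$ of height $\omega$ with $X\oplus a_\infty$ safe. This contradicts the choice of $X$. ∎

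This completes the proof of Theorem B.

## 8. Proof of Theorem C

Work in $\mathsf{RCA}_0$. Fix $X$, and let $(\varphi_e)$ list the partial $X$-computable functions. We build a partial order $P$ that has no well-founded linear extension and no descending sequence bounded by a total $\varphi_e$.

We use nonterminal letters $m_\alpha$ and $s_{\alpha,t}$, and terminal letters $r_\alpha$ and $u$, where $\alpha,t\in\mathbb N$. Their partial order has $u$ on top, and is otherwise generated by
$$s_{\alpha,t}<r_\alpha,\qquad r_{\alpha+1}<m_\alpha.$$
Chains of letters have at most four elements. Code each word $w$ by a number $\#w$ that exceeds its length and all its subscripts.

For a word $\nu$ of nonterminal letters, put $t^\nu_0=\#\nu$. Let $t^\nu_{\alpha+1}$ be the least $t>t^\nu_\alpha$, if there is one, such that for all $n\le3t^\nu_\alpha$ the computation $\varphi_{|\nu|}(n)$ halts within $t$ steps with value less than $t$.

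Let $P$ be the set of words $w$ that consist of nonterminal letters followed by one terminal letter, and that satisfy:

- **(i)** if $\mu s_{\alpha,t}\subseteq w$, then $t=t^\mu_{\alpha+1}$;
- **(ii)** if $\mu m_\alpha\subseteq w$ and $t^\mu_{\alpha+1}$ is defined, then $\#w<t^\mu_{\alpha+1}$.

Both conditions are $X$-decidable. Order $P$ lexicographically, and identify words with their codes.

**Claim 1.** *No descending sequence $f$ in $P$ is bounded everywhere by a total $\varphi_e$.*

Let $\varphi_e$ be total, so that $t^\nu_\alpha$ is defined whenever $|\nu|=e$. The truncations of the words $f(n)$ to length at most $e+1$ form a chain with at most $4^{e+1}$ elements. By $\Sigma^0_1$-induction they stabilize. The limit has the form $\nu z$, with $|\nu|=e$ and $z$ nonterminal.

By (ii), only finitely many elements of $P$ extend a given word $\nu m_\alpha$. So $z=s_{\alpha,t}$ for some $\alpha$, with $t=t^\nu_{\alpha+1}$. Let $n$ be least with $f(n)\supseteq\nu z$. Then $f(n)>t$.

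Each earlier value of $f$ branches off above $\nu z$, after a common initial segment $\mu\subseteq\nu$. For each $\mu$, at most two such values continue with a terminal letter. Any other such value extends $\mu m_{\beta-1}$, where $\mu s_{\beta,t'}\subseteq\nu z$. By (ii) its code is less than $t^\mu_\beta$.

We have $t^\mu_\beta\le t^\nu_\alpha$. This is an equality if $\mu=\nu$. Otherwise $t^\mu_\beta<t'<\#\nu\le t^\nu_\alpha$. Counting the earlier values of $f$ gives
$$n\le2(e+1)+t^\nu_\alpha\le3t^\nu_\alpha.$$
Hence $\varphi_e(n)<t<f(n)$.

**Claim 2.** *No linear extension $L$ of $P$ is well-founded.*

Suppose that $L$ is well-founded. Call a nonterminal word $\nu$ *guided* if $\nu u\in P$ and the following holds. For each initial segment $\mu m_\alpha$ or $\mu s_{\alpha,t}$ of $\nu$, the words $\mu r_\alpha$ and $\mu r_{\alpha+1}$ lie in $P$, and $\mu r_\alpha<_L\mu r_{\alpha+1}$.

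This property is decidable, and the empty word is guided. It suffices to show that for each guided $\nu$ there is a guided $\nu'$ with $\nu'u<_L\nu u$. Repeated search then gives a descending sequence in $L$.

First suppose that $\nu$ has an initial segment $\mu m_\alpha$ for which $t=t^\mu_{\alpha+1}$ is defined. Take the shortest one, and put $\nu'=\mu s_{\alpha,t}$. By minimality, (ii) holds for $\nu'u$. So $\nu'$ is guided, and
$$\nu'u\prec\mu r_\alpha<_L\mu r_{\alpha+1}\prec\nu u.$$

Now suppose that there is no such initial segment. Then all the words $\nu r_\alpha$ lie in $P$. Since $L$ is well-founded, $\nu r_\alpha<_L\nu r_{\alpha+1}$ for some $\alpha$. Put $\nu'=\nu s_{\alpha,t}$ if $t=t^\nu_{\alpha+1}$ is defined, and $\nu'=\nu m_\alpha$ otherwise. Then $\nu'$ is guided and $\nu'u\prec\nu u$. This proves Claim 2.

By Claim 2, $\mathsf{EXT}(\omega^*)$ implies that $P$ has a descending sequence. By Claim 1, no $X$-computable function dominates this sequence. So $\mathsf{EXT}(\omega^*)$ implies $\mathsf{HYP}$.

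By Theorem A(1), it follows that $\mathsf{EXT}(\eta)$ does not imply $\mathsf{EXT}(\omega^*)$. Conversely, the $\omega$-model of arithmetical sets satisfies $\mathsf{EXT}(\omega^*)$ by [2], and it fails $\mathsf{EXT}(\eta)$ by Theorem A(2). ∎
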